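\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{remarks}[theorem]{Remarks}
\numberwithin{equation}{section}
\newcommand{\F}{\mathbb F}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\me}{\mathbf e}
\newcommand{\geom}{\mathrm{geom}}
\DeclareMathOperator{\Kl}{Kl}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\Swan}{Swan}

\title{Kloosterman sums, polynomial values and a second moment}
\author{Claude}
\date{Autonomous unpublished manuscript}

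\begin{document}

\begin{abstract}
Perret-Gentil proved that hyper-Kloosterman sums over finite fields are rarely perfect powers, or values of a generic polynomial, in their cyclotomic field, with a power saving that is uniform in the characteristic. We give a short proof, which includes the computation of the finite monodromy groups and needs neither the large sieve nor a classification of subgroups of finite classical groups. It covers every polynomial of degree at least $2$ and slightly improves the exponent.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Kloosterman sums in cyclotomic fields}

Fix $n\ge2$. Let $p\nmid 2n$ be a prime, $q=p^e$ and $\zeta_m=\exp(2\pi i/m)$. The hyper-Kloosterman sums
\[
\Kl_{n,q}(x)=\frac{(-1)^{n-1}}{q^{(n-1)/2}}\sum_{\substack{x_1,\dots,x_n\in\F_q^\times\\ x_1\cdots x_n=x}}\zeta_p^{\tr_{\F_q/\F_p}(x_1+\dots+x_n)}\qquad(x\in\F_q^\times)
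\]
belong to $\Z[\zeta_{4p},1/p]$. We ask how often they fall in a given subset $A$ of $\Q(\zeta_{4p})$, and write
\[
P\big(\Kl_{n,q}(x)\in A\big)=\frac{|\{x\in\F_q^\times:\Kl_{n,q}(x)\in A\}|}{q}.
\]
Including $x=0$ would change this by at most $1/q$. The answer involves
\begin{equation}\label{eq:G}
G=\begin{cases}\SL_n&:n\text{ odd}\\ \Sp_n&:n\text{ even,}\end{cases}
\qquad
b_n=1+\dim G=\begin{cases}n^2&:n\text{ odd}\\ \frac{n^2+n+2}{2}&:n\text{ even.}\end{cases}
\end{equation}

\subsection{Zero-density estimates}

\subsubsection{Earlier results}
Kowalski \cite{Kow06,Kow08} introduced a large sieve for Frobenius and showed, among other things, that the number of points on a curve in a hyperelliptic family is seldom a square. Perret-Gentil adapted this sieve to cyclotomic coefficients. With $B_n=b_n+\operatorname{rank}(G)/2$, his main results \cite[Propositions 1.1 and 1.2]{PG} state that
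\begin{equation}\label{eq:PG}
P\Big(\Kl_{n,q}(x)\in f\big(\Q(\zeta_{4p})\big)\Big)\ll_{n,f,\varepsilon}\frac{p^\varepsilon\log q}{B_nq^{1/(2B_n)}}\qquad(e\ge16B_n)
\end{equation}
in three cases: for $f=X^m$ with $m\ge2$ prime to $p$, for almost all monic $f\in\Z[X]$ of a given degree $d\ge2$, and for all $f\in\Z[X]$ of degree $d\ge 2$ such that $f(X)-y$ has Galois group $\mathfrak S_d$ over $\C(y)$.

The uniformity in $p$ comes from a separate paper \cite{PGmon}, which computes the monodromy of Kloosterman sheaves modulo primes $\ell$ that are large in terms of $n$ alone. That computation uses the work of Aschbacher and Kleidman--Liebeck on maximal subgroups, and theorems of Larsen--Pink and Suprunenko.

\subsubsection{Main result}

\begin{theorem}\label{thm:main}
Let $n\ge2$, let $f\in\Z[X]$ have degree at least $2$, and let $\varepsilon>0$. For every prime $p\nmid2n$ and every $q=p^e$ with $e\ge16b_n$,
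\[
P\Big(\Kl_{n,q}(x)\in f\big(\Q(\zeta_{4p})\big)\Big)\ll_{n,f,\varepsilon}\frac{p^\varepsilon\log q}{q^{1/(2b_n)}}.
\]
\end{theorem}

\begin{remarks}
\leavevmode
\begin{enumerate}
\item As $b_n<B_n$, the theorem contains \eqref{eq:PG} in all three cases.
\item The general estimate of \cite[Section 4.1]{PG}, for families whose finite monodromy groups are assumed known, is recovered in Corollary \ref{cor:coherent}. We do not revisit the construction of other such families by the Larsen--Pink method in \cite[Section 5]{PG}.
\end{enumerate}
\end{remarks}

\subsection{Strategy}

As in \cite{PG}, we reduce modulo many primes $\lambda$ of degree one, where $\Kl_{n,q}(x)$ becomes the trace of a Frobenius element of $G(\F_\ell)$. We show that each $\lambda$ rules out a positive proportion of the $x$, and that these events are nearly independent in pairs. Chebyshev's inequality then gives the theorem.

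\subsubsection{Technical tools}
Three results are quoted, all of which also underlie \cite{PG}:
\begin{itemize}
\item Weil's Riemann hypothesis for curves, in the form \eqref{eq:weil};
\item the construction and local properties of Kloosterman sheaves (Theorem \ref{thm:DK});
\item Maynard's lower bound \eqref{eq:maynard} for primes in progressions.
\end{itemize}
Beyond these we need only textbook facts on complex Lie algebras and on $\SL_n$ and $\Sp_n$, and the Lefschetz principle. No theorem on the global monodromy of Kloosterman sheaves is assumed, in any characteristic. The other ingredients of \cite{PG} are replaced as follows:
\begin{itemize}
\item the large sieve, by expanding a square (Proposition \ref{prop:sieve});
\item Kim's evaluation of Gaussian sums over classical groups, by an average over transvections (Lemma \ref{lem:trace});
\item the monodromy theorem of \cite{PGmon}, by linear algebra with one nilpotent matrix (Lemmas \ref{lem:gen} and \ref{lem:lie});
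\item the theorems of Birch--Swinnerton-Dyer and Chatzidakis--van den Dries--Macintyre, by a power sum (Lemma \ref{lem:values}).
\end{itemize}

\subsubsection{Origin of the ideas}
The sieve is Tur\'an's second moment method (see \cite{LM}), and the use of Cauchy--Schwarz on characters is familiar from \cite{MMS,Bel}. Spanning a Lie algebra by logarithms of unipotent elements, and finishing with a subgroup of bounded index, are ideas of Gabber \cite[Chapter 12]{Katz} and Nori \cite{Nori}. Their results on Kloosterman sheaves need $\ell$ large in terms of $p$. We avoid this by transferring from $\C$ only a statement about matrices, in which $p$ does not occur. That statement, Lemma \ref{lem:lie}, is a weak form of Katz's classification \cite[11.6]{Katz}, which we prove directly. We also follow Katz in eliminating the small cases with wild inertia. Lemma \ref{lem:values} combines Hermite's criterion with a weak form of Wan's bound on value sets, in the spirit of \cite{Turn}.

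\subsection{Organization of the paper}
Section \ref{sec:sieve} contains the sieve, for arbitrary representations with values in $\SL_n$ or $\Sp_n$. Section \ref{sec:mono} computes the monodromy of Kloosterman sheaves modulo one prime and modulo two. Theorem \ref{thm:main} is deduced in Section \ref{sec:density}.

\section{A second moment sieve for Frobenius}\label{sec:sieve}

In this section $G$ is either $\SL_n$ or $\Sp_n$, with $n\ge2$, and $D=\dim G$. The order formulas give $|G(\F)|\le|\F|^D$ for every finite field $\F$.

\subsection{Traces of random matrices}

\begin{lemma}\label{lem:trace}
Let $A\subset\F$ with $|A|\le(1-\delta)|\F|$. Then $\tr g\notin A$ for a proportion at least $\delta/2$ of the $g\in G(\F)$.
\end{lemma}

\begin{proof}
The group $G(\F)$ contains a group of transvections $T=\{1+t\,vw^{\top}:t\in\F\}$, where $v,w$ are nonzero and $w^\top v=0$. We have
\[
\tr\big(g(1+t\,vw^\top)\big)=\tr g+t\,w^\top gv.
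\]
So the trace maps the coset $gT$ bijectively onto $\F$ whenever $w^\top gv\ne0$. This holds for at least half of the $g$, since $G(\F)$ is transitive on nonzero vectors.
\end{proof}

\subsection{The sieve}\label{subsec:sieve}

Let $U\subset\mathbb P^1_{\F_p}$ be the complement of a nonempty set $S$ of at most $c$ geometric points. Let $\pi_1^\geom\le\pi_1$ be its geometric and arithmetic fundamental groups. Consider continuous homomorphisms
\[
\rho_\lambda:\pi_1\to G(\F_\lambda)\qquad(\lambda\in\Lambda),
\]
where the $\F_\lambda$ are finite fields, and assume that all their breaks at points of $S$ are at most $c$. We call $\lambda$ and $\lambda'$ \emph{independent} if $(\rho_\lambda,\rho_{\lambda'})$ maps $\pi_1^\geom$ onto $G(\F_\lambda)\times G(\F_{\lambda'})$.

\begin{proposition}\label{prop:sieve}
Suppose that $\Lambda$ is finite and nonempty, that $|\F_\lambda|\le L$ for all $\lambda$, and that each $\lambda$ is independent of all but at most $\kappa$ elements of $\Lambda$. Let $A_\lambda\subset\F_\lambda$ satisfy $|A_\lambda|\le(1-\delta)|\F_\lambda|$ with $\delta>0$, and put
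\[
\mathcal X=\{x\in U(\F_q):\tr\rho_\lambda(\Frob_x)\in A_\lambda\text{ for all }\lambda\in\Lambda\}.
\]
Then
\[
\frac{|\mathcal X|}{q}\ll_{c,\delta}\frac{\kappa}{|\Lambda|}+\frac{L^D}{\sqrt q}.
\]
\end{proposition}

\begin{proof}
Let $\delta_\lambda$ be the proportion of $g\in G(\F_\lambda)$ with $\tr g\notin A_\lambda$, so that $\delta_\lambda\ge\delta/2$ by Lemma \ref{lem:trace}. The class function $\phi_\lambda(g)=\delta_\lambda-1_{\tr g\notin A_\lambda}$ has mean zero and is bounded by $1$. Write $\phi_\lambda(x)$ for its value at $\rho_\lambda(\Frob_x)$. This value is $\delta_\lambda$ when $x\in\mathcal X$, so
\begin{equation}\label{eq:square}
|\mathcal X|\Big(\frac{\delta|\Lambda|}{2}\Big)^2\le\sum_{x\in U(\F_q)}\Big(\sum_{\lambda}\phi_\lambda(x)\Big)^2=\sum_{\lambda,\lambda'}\ \sum_{x\in U(\F_q)}\phi_\lambda(x)\phi_{\lambda'}(x).
\end{equation}
The pairs that are not independent contribute $O(\kappa|\Lambda|q)$.

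For an independent pair, let $\chi$ be a nontrivial irreducible complex character of $H=G(\F_\lambda)\times G(\F_{\lambda'})$. The corresponding representation of $\pi_1$ is geometrically irreducible and nontrivial, with breaks at most $c$. By Weil's theorem and the conductor formula (see \cite[Chapters 2--3]{Katz}), its Artin $L$-function on $U/\F_q$ is a polynomial of degree $(|S|-2)\chi(1)+\sum_{s\in S}\Swan_s(\chi)$ whose inverse roots have modulus at most $\sqrt q$. Hence
\begin{equation}\label{eq:weil}
\Big|\sum_{x\in U(\F_q)}\chi(\Frob_x)\Big|\le2c^2\chi(1)\sqrt q.
\end{equation}
Now $\phi_\lambda\otimes\phi_{\lambda'}=\sum_{\chi\ne1}a_\chi\chi$ with $\sum|a_\chi|^2\le1$. By Cauchy--Schwarz, $\sum|a_\chi|\chi(1)\le|H|^{1/2}\le L^D$. So the independent pairs contribute at most $2c^2|\Lambda|^2L^D\sqrt q$ to \eqref{eq:square}.
\end{proof}

\subsection{Coherent families}

The next statement is not needed for Theorem \ref{thm:main}. Its hypotheses hold for the coherent families of \cite{PG}, with $c$ the conductor.

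For a prime $\lambda$ of a number field $E$ and $A\subset E$, we denote by $A_\lambda$ the image of the $\lambda$-integral elements of $A$ in the residue field $\F_\lambda$.

\begin{corollary}\label{cor:coherent}
In the setting of Section \ref{subsec:sieve}, let $\Lambda$ be a set of primes of $E$, and assume that $\rho_\lambda(\pi_1^\geom)=G(\F_\lambda)$ for all $\lambda\in\Lambda$. Let $t:U(\F_q)\to E$ reduce to $\tr\rho_\lambda(\Frob_x)$ modulo each $\lambda\in\Lambda$, and let $A\subset E$ satisfy $|A_\lambda|\le(1-\delta)|\F_\lambda|$ for each $\lambda\in\Lambda$. Then
\[
\frac{|\{x\in U(\F_q):t(x)\in A\}|}{q}\ll_{c,\delta}\frac{[E:\Q]}{|\Lambda_L|},
\]
where $\Lambda_L$ consists of the $\lambda\in\Lambda$ of norm at most $L=q^{1/(2D+2)}$.
\end{corollary}

\begin{proof}
We may assume that $|\Lambda_L|\ge4[E:\Q]$ and discard the primes of norm at most $4$, of which there are at most $2[E:\Q]$. The remaining groups $G(\F_\lambda)$ are quasisimple, and their simple quotients are non-isomorphic in different characteristics. By Goursat's lemma, Proposition \ref{prop:sieve} applies with $\kappa=[E:\Q]$. Finally, $L^D/\sqrt q=1/L\le[E:\Q]/|\Lambda_L|$.
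\end{proof}

For $E=\Q(\zeta_{4p})$ the factor $[E:\Q]$ is too large for Theorem \ref{thm:main}. We will remove it by comparing primes above the same $\ell$.

\section{Monodromy of Kloosterman sheaves modulo split primes}\label{sec:mono}

From now on $E=\Q(\zeta_{4p})$, $U=\mathbb G_m$, and $G$ is as in \eqref{eq:G}. We consider primes $\lambda$ of $E$ above rational primes $\ell\equiv1\pmod{4p}$, so that $\F_\lambda=\F_\ell$. Let $\omega_\lambda\in\F_\ell^\times$ be the reduction of $\zeta_p$, and let $\g$ be the Lie algebra of $G$ over $\F_\ell$. The notation $\ell\gg_n1$ means that $\ell$ exceeds a bound depending on $n$ only.

\subsection{Kloosterman sheaves}

Let $I_\infty$ be the inertia group at $\infty$ and $P_\infty$ its wild subgroup, which is pro-$p$. Fix an $n$th root $z$ of the coordinate on $\mathbb G_m$, and let $\mu_n\subset\overline\F_p$ be the group of $n$th roots of unity. For $a\in\overline\F_p$, the Artin--Schreier covering $w^p-w=naz$ defines a homomorphism $\theta_a:P_\infty\to\F_p$. We choose its sign so that the sheaf $\mathcal L_{\psi(naz)}$ has character $\psi\circ\theta_a$. The map $a\mapsto\theta_a$ is $\F_p$-linear and injective, and the conjugates of $\theta_a$ under $I_\infty$ are the $\theta_{\zeta a}$ with $\zeta\in\mu_n$.

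Reducing the normalized Kloosterman sheaf modulo $\lambda$ gives the following.

\begin{theorem}[Deligne, Katz]\label{thm:DK}
There is a continuous homomorphism $\rho_\lambda:\pi_1\to G(\F_\ell)$ such that:
\begin{enumerate}
\item $\tr\rho_\lambda(\Frob_x)\equiv\Kl_{n,q}(x)\pmod\lambda$ for every power $q$ of $p$ and every $x\in\F_q^\times$.
\item $\rho_\lambda$ is tame at $0$, and it sends a topological generator $\gamma$ of the tame inertia group to a unipotent matrix $u_\lambda$ with a single Jordan block.
\item The breaks at $\infty$ equal $1/n$, and $\rho_\lambda|_{P_\infty}$ is the direct sum of the characters $\omega_\lambda^{\theta_\zeta}$, $\zeta\in\mu_n$.
\end{enumerate}
\end{theorem}

In \cite{Katz}, see 4.1.1 for the construction, 4.1.11, 4.2.1 and 7.4.3 for the pairing and the determinant, 7.4.1 and 12.3.3 for (2), and 10.4.5 for (3).

The $n$ characters in (3) are distinct and are permuted transitively by $I_\infty$. Thus $\rho_\lambda|_{\pi_1^\geom}$ is absolutely irreducible. In an eigenbasis for $P_\infty$, conjugation acts on the matrix units through the characters
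\begin{equation}\label{eq:chars}
\omega_\lambda^{\theta_{\zeta-\zeta'}}\qquad(\zeta,\zeta'\in\mu_n),
\end{equation}
and it fixes only the diagonal matrices. In particular,
\begin{equation}\label{eq:wild}
P_\infty\text{ acts nontrivially on any stable subspace containing a nilpotent matrix}\ne0.
\end{equation}

The goal of this section is the following.

\begin{proposition}\label{prop:mono}
There is a constant $\ell_0=\ell_0(n)$ such that, for primes $\lambda,\lambda'$ as above with residue characteristics $\ell,\ell'>\ell_0$:
\begin{enumerate}
\item $\rho_\lambda(\pi_1^\geom)=G(\F_\ell)$, and this group is generated by the conjugates of $u_\lambda$.
\item Given $\lambda$, all but at most $2n^4$ of the $\lambda'$ are independent of $\lambda$.
\end{enumerate}
\end{proposition}

\begin{remark}
The equality in (1) is a special case of the main theorem of \cite{PGmon}. The exceptions in (2) cannot be avoided. For even $n$ the sums are real, so they have the same reduction modulo $\lambda$ and modulo $\overline\lambda$. The independence of all distinct primes asserted in \cite[Section 2.3]{PG} therefore needs an amendment, which (2) supplies.
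\end{remark}

\subsection{From Lie algebras to groups}

Let $\Gamma$ be $G(\F_\ell)$ or $G(\F_\ell)^2$, viewed inside $\GL_r(\F_\ell)$ with $r=n$ or $2n$. Write $\operatorname{Lie}\Gamma$ for $\g$ or $\g\oplus\g$ respectively. For $\ell>r$, a unipotent $u\in\Gamma$ has a logarithm $N$, given by the truncated series, and $u^t=\exp(tN)$ for $t\in\F_\ell$.

\begin{lemma}\label{lem:gen}
Let $\ell\gg_n1$, let $H\le\Gamma$, and let $u\in H$ be unipotent. Let $\h$ be the $\F_\ell$-span of the $H$-conjugates of $\log u$. Then $\h$ is a Lie subalgebra of $\operatorname{Lie}\Gamma$. If $\h=\operatorname{Lie}\Gamma$, then the $H$-conjugates of $u$ generate $\Gamma$.
\end{lemma}

\begin{proof}
Let $X$ be an $H$-conjugate of $\log u$. It is nilpotent and $\exp(tX)\in\Gamma$ for all $t\in\F_\ell$, so $X\in\operatorname{Lie}\Gamma$. For $Y\in\h$, the polynomial $\exp(tX)Y\exp(-tX)$ has degree less than $2r<\ell$ and takes its values on $\F_\ell$ in $\h$. Its linear coefficient $[X,Y]$ therefore lies in $\h$. This proves the first claim.

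Suppose that $\h=\operatorname{Lie}\Gamma$, and choose a basis $X_1,\dots,X_k$ of conjugates of $\log u$. Let $H'$ be the group generated by the $\exp(X_i)$. Choose an affine map $y$ from $r\times r$ matrices to $\F_\ell^k$ with $y(1)=0$, whose linear part sends $X_1,\dots,X_k$ to the standard basis. The polynomial map
\[
\Phi(t)=y\big(\exp(t_1X_1)\cdots\exp(t_kX_k)\big)=t+(\text{terms of degree}\ge2)
\]
sends $\F_\ell^k$ into $y(H')$, and has degree less than $r$ in each $t_i$.

Let $R\neq0$ be a polynomial over $\F_\ell$ in $k$ variables, of degree less than $\ell/(rk)$ in each. Then $R\circ\Phi$ is nonzero, as it has the same lowest homogeneous part as $R$. Its degree in each variable is less than $\ell$, so it does not vanish on all of $\F_\ell^k$. Hence restriction to $y(H')$ is injective on the space of such polynomials, and comparing dimensions gives
\[
|H'|\ge\big(\ell/(rk)\big)^k.
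\]
Since $|\Gamma|\le\ell^k$, the index of $H'$ is at most $(rk)^k$, which is less than $\ell$. Elements of order $\ell$ therefore act trivially on $\Gamma/H'$. They generate $\Gamma$, because transvections generate $G(\F_\ell)$. Thus $H'=\Gamma$.
\end{proof}

\subsection{Lie algebras containing a single Jordan block}

\begin{lemma}\label{lem:lie}
Let $F$ be an algebraically closed field of characteristic $0$ or $\ell\gg_n1$. Let $\h\subset\mathfrak{sl}_n(F)$ be a Lie subalgebra that acts irreducibly on $F^n$ and contains a nilpotent $N$ with a single Jordan block.
\begin{enumerate}
\item If $n$ is odd, then $\h=\mathfrak{sl}_n(F)$ or $\h$ preserves a nonzero bilinear form.
\item If $n$ is even and $\h\subset\mathfrak{sp}_n(F)$, then $\h=\mathfrak{sp}_n(F)$ or $\dim\h=3$.
\end{enumerate}
\end{lemma}

\begin{proof}
For fixed $n$ the assertion is a first-order sentence about $F$, since subspaces can be described by spanning sets of bounded size. By the Lefschetz principle it suffices to treat $F=\C$.

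Being irreducible and traceless, $\h$ is semisimple. By Jacobson--Morozov it contains an $\mathfrak{sl}_2$-triple $(N,h,Y)$, for which $\C^n$ is irreducible. In a suitable basis, with matrix units $\me_{i,j}$,
\[
N=\sum_{i=1}^{n-1}\me_{i,i+1},\qquad h=\operatorname{diag}(n-1,n-3,\dots,1-n),\qquad Y=\sum_{i=1}^{n-1}y_i\me_{i+1,i},
\]
where $y_i=i(n-i)$ for $0\le i\le n$. The diagonal matrices of $\h$ form the centralizer of $h$, which is a Cartan subalgebra $\mathfrak t$.

Put $\alpha_i(t)=t_i-t_{i+1}$ for $t=\operatorname{diag}(t_1,\dots,t_n)$. Partition $\{1,\dots,n-1\}$ into \emph{classes} according to the restriction of $\alpha_i$ to $\mathfrak t$. For each class $C$, the algebra $\h$ contains the $\mathfrak t$-weight components
\[
N_C=\sum_{i\in C}\me_{i,i+1},\qquad Y_C=\sum_{i\in C}y_i\me_{i+1,i}
\]
of $N$ and $Y$. So $\mathfrak t$ contains $h_C=[N_C,Y_C]=\sum_{i\in C}y_i(\me_{i,i}-\me_{i+1,i+1})$. As $2y_i-y_{i-1}-y_{i+1}=2$, we have
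\begin{equation}\label{eq:class}
\alpha_i(h_C)=2+\sum_{j=i\pm1,\ j\notin C}y_j\qquad(i\in C).
\end{equation}
By the definition of a class, this value is the same for all $i\in C$.

Suppose that there is more than one class, and let $[a,b]$ be a maximal interval of a class, with $a<b$. Comparing $i=a$ with $i=b$ in \eqref{eq:class} gives $y_{a-1}=y_{b+1}$, that is, $a+b=n$. Then $a>1$, so the common value exceeds $2$ and the interval has no interior point. Hence $b=a+1$ and $n=2a+1$.

Call an index \emph{isolated} if neither neighbour lies in its class. We have shown that every index is isolated, except possibly the two middle ones when $n$ is odd. At an isolated index $i$, the value \eqref{eq:class} is $2y_i$. Consequently,
\begin{equation}\label{eq:iso}
\text{distinct isolated indices }i,j\text{ of the same class satisfy }i+j=n.
\end{equation}

\emph{Even $n$.} If there is one class, then $\h$ has rank $1$ and dimension $3$. Assume that there are several. The symplectic form is $h$-invariant, hence antidiagonal, so $\alpha_i=\alpha_{n-i}$ on the diagonal matrices of $\mathfrak{sp}_n$. By \eqref{eq:iso}, the classes are exactly the sets $\{i,n-i\}$. The $N_C$ and $Y_C$ are then root vectors of $\mathfrak{sp}_n$ for the simple roots and their negatives, and these generate $\mathfrak{sp}_n$.

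\emph{Odd $n$.} Suppose that $i$ and $n-i$ share a class for every $i$. Then, for $t\in\mathfrak t$, the sum $t_i+t_{n+1-i}$ does not depend on $i$, and so it vanishes. The weights of $\C^n$ are stable under negation, so $\C^n$ is self-dual and carries an invariant form.

Otherwise some $i$ and $n-i$ lie in different classes. One of these two classes consists of isolated indices, and by \eqref{eq:iso} it is a singleton. If $\{j\}$ is a class, then $\alpha_i(h_{\{j\}})=-y_j$ holds only for $i=j\pm1$. The class of a neighbour of $j$ is thus contained in $\{j-1,j+1\}$, and it is a singleton by \eqref{eq:iso}, since $2j\ne n$. By induction all classes are singletons. So $\h$ contains every $\me_{i,i+1}$ and $\me_{i+1,i}$, and these generate $\mathfrak{sl}_n$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:mono}}

\subsubsection{One prime}
Let $H=\rho_\lambda(\pi_1^\geom)$ and $N=\log u_\lambda$, and let $\h$ be the Lie algebra spanned by the $H$-conjugates of $N$. By Lemma \ref{lem:gen}, it is enough to prove that $\h=\g$. We extend scalars to $F=\overline\F_\ell$.

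The subspaces of $F^n$ stable under $N$ are the $\ker N^j$, one in each dimension. The group $H$ permutes the $\h$-stable subspaces, so it fixes each of them. Since $H$ is irreducible, so is $\h$, and Lemma \ref{lem:lie} applies. It remains to exclude its second alternatives.

Let $n$ be odd, and suppose that $\h$ preserves a nonzero bilinear form. By Schur's lemma the form is nondegenerate and unique up to a scalar, so $H$ rescales it by a character $\eta$. Taking determinants gives $\eta^n=1$. As $p\nmid n$, the group $P_\infty$ preserves the form. Its characters on $F^n$ are then stable under inversion, and Theorem \ref{thm:DK}(3) gives $-1\in\mu_n$. This is impossible, as $n$ and $p$ are odd.

Let $n$ be even. By \eqref{eq:wild}, some character $\omega_\lambda^{\theta_a}$ with $a\ne0$ occurs in $\h$. Its $n$ conjugates under $I_\infty$ occur as well, so $\dim\h\ge n$. Thus $\dim\h=3$ forces $n=2$, in which case $\h=\g$. This proves (1).

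\subsubsection{Two primes}
Let $H$ now be the image of $\pi_1^\geom$ under $(\rho_\lambda,\rho_{\lambda'})$. It surjects onto both factors by (1), and it contains the image $u=(u_\lambda,u_{\lambda'})$ of $\gamma$.

Suppose that $\ell\ne\ell'$. As $u_\lambda$ and $u_{\lambda'}$ have orders $\ell$ and $\ell'$, a power of $u$ equals $(u_\lambda,1)$. By (1), its $H$-conjugates generate $G(\F_\ell)\times1$. So $H$ is the full product.

Suppose that $\ell=\ell'$, and write $\omega_{\lambda'}=\omega_\lambda^s$ with $s\in\F_p^\times$. Each $s$ arises from exactly two primes $\lambda'$. Let $\g_\lambda$ and $\g_{\lambda'}$ denote $\g$ with the conjugation actions of $\pi_1^\geom$ through $\rho_\lambda$ and $\rho_{\lambda'}$. Both are irreducible by (1), because the adjoint representation of $G(\F_\ell)$ is irreducible for $\ell>2n$. If they are isomorphic, then by \eqref{eq:wild} they share a nontrivial character of $P_\infty$. By \eqref{eq:chars}, this means that
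\[
\xi_1-\xi_2=s(\xi_3-\xi_4)\ne0\qquad\text{for some }\xi_1,\dots,\xi_4\in\mu_n.
\]
That leaves at most $n^4$ values of $s$, hence at most $2n^4$ primes $\lambda'$.

For every other $\lambda'$, the span of the $H$-conjugates of $\log u$ is a submodule of $\g_\lambda\oplus\g_{\lambda'}$ with nonzero projection to two non-isomorphic irreducible summands. It is therefore the whole sum, and $H=G(\F_\ell)^2$ by Lemma \ref{lem:gen}. \qed

\section{Zero-density estimates}\label{sec:density}

\subsection{General result}

Let $\pi(L;M,1)$ count the primes $\ell\le L$ with $\ell\equiv1\pmod M$. Maynard \cite[Theorem 3]{May} proved that for every $\varepsilon>0$ there is an $M_0(\varepsilon)$ such that
\begin{equation}\label{eq:maynard}
\pi(L;M,1)\gg\frac{M^{-\varepsilon}L}{\varphi(M)\log L}\qquad\big(M\ge M_0(\varepsilon),\ L\ge M^8\big).
\end{equation}

\begin{proposition}\label{prop:general}
Let $k\ge1$ be an integer and $\delta,\varepsilon>0$. Let $A\subset E$ satisfy $|A_\lambda|\le(1-\delta)\ell$ for every $\lambda$ above a prime $\ell\equiv1\pmod{4kp}$. If $e\ge16b_n$, then
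\[
P\big(\Kl_{n,q}(x)\in A\big)\ll_{n,k,\delta,\varepsilon}\frac{p^\varepsilon\log q}{q^{1/(2b_n)}}.
\]
\end{proposition}

\begin{proof}
Let $K$ be the least multiple of $4k$ that exceeds $\ell_0(n)$ and $M_0(\varepsilon)$. Put
\[
M=Kp,\qquad L=K^8q^{1/(2b_n)}.
\]
Then $L\ge M^8$, because $e\ge16b_n$. Let $\Lambda$ be the set of primes of $E$ above the $\ell\le L$ with $\ell\equiv1\pmod M$. Each such $\ell$ exceeds $\ell_0(n)$ and splits into $2(p-1)$ primes. By \eqref{eq:maynard},
\[
|\Lambda|=2(p-1)\,\pi(L;M,1)\gg_{K,\varepsilon}\frac{L}{p^\varepsilon\log L}.
\]
If $\Kl_{n,q}(x)\in A$, then $\tr\rho_\lambda(\Frob_x)\in A_\lambda$ for all $\lambda\in\Lambda$. By Theorem \ref{thm:DK} and Proposition \ref{prop:mono}, we may apply Proposition \ref{prop:sieve} with $c=2$, $\kappa=2n^4$ and $D=b_n-1$. This gives
\[
P\big(\Kl_{n,q}(x)\in A\big)\ll\frac{p^\varepsilon\log L}{L}+\frac{L^{b_n-1}}{\sqrt q}\ll\frac{p^\varepsilon\log q}{q^{1/(2b_n)}}.\qedhere
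\]
\end{proof}

\subsection{Local densities}

\begin{lemma}\label{lem:values}
Let $f\in\F_\ell[X]$ have degree $d\ge2$, with $d\mid\ell-1$. Then $f$ omits at least $\ell/(2d)$ values on $\F_\ell$.
\end{lemma}

\begin{proof}
Put $r=(\ell-1)/d$ and $\nu(y)=|f^{-1}(y)|-1$ for $y\in\F_\ell$. With the convention $0^0=1$, the sum $\sum_{x\in\F_\ell}x^i$ vanishes for $0\le i<\ell-1$ and equals $-1$ for $i=\ell-1$. Hence
\[
\sum_{y\in\F_\ell}\nu(y)y^j=\sum_{x\in\F_\ell}f(x)^j-\sum_{y\in\F_\ell}y^j
\]
vanishes in $\F_\ell$ for $0\le j<r$, but not for $j=r$. By the Vandermonde determinant, $\nu$ is nonzero at $r+1\ge\ell/d$ points or more. The integers $\nu(y)$ are at least $-1$ and add up to $0$, so at least half of the nonzero ones equal $-1$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

Let $f$ have degree $d$ and leading coefficient $a$. Put $A=f(E)$ and $k=d|a|$, and let $\lambda$ lie above a prime $\ell\equiv1\pmod{4kp}$. Since $\ell\nmid a$, an element $y\in E$ is $\lambda$-integral as soon as $f(y)$ is. Therefore $A_\lambda\subset f(\F_\ell)$. By Lemma \ref{lem:values}, Proposition \ref{prop:general} applies with $\delta=1/(2d)$. \qed

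\begin{remark}
The hypothesis of Proposition \ref{prop:general} is unchanged when $A$ is multiplied by a power of $\sqrt p$. So the same bound holds for the unnormalized sums.
\end{remark}

\end{document}
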